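\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\U}{\widetilde{\mathbf U}^\imath}
\newcommand{\Uf}{\widetilde{\mathbf U}^\imath_{\mathrm{fin}}}
\newcommand{\Ud}{\dot{\mathbf U}}
\newcommand{\D}{\mathbf D}
\newcommand{\I}{\mathbb I}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathbf T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bs}{\mathbf r}
\newcommand{\bB}{\mathbf B}
\newcommand{\bTH}{\boldsymbol\Theta}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[The Drinfeld presentation from rank one]
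{Quasi-split affine $\mathrm{i}$quantum groups of type $\mathrm{AIII}_{2r}^{(\tau)}$:\\
the Drinfeld presentation from rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17B37.}
\keywords{Affine iquantum groups, braid group action, Drinfeld presentation}

\begin{abstract}
Lu, Pan, Wang and Zhang established a Drinfeld presentation of the affine iquantum
group of type $\mathrm{AIII}_{2r}^{(\tau)}$, building on the case $r=1$. We give a short
proof of their theorem, with the same root vectors and the same isomorphism. The current
relations are propagated along the Satake diagram from a single rank one subalgebra,
and bijectivity is proved by constructing the inverse map.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the universal affine iquantum group $\U$ attached to the following
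Satake diagram, in which $\tau$ fixes $0$ and exchanges the two rows:
\[
\mathrm{AIII}_{2r}^{(\tau)}\ (r\ge1)\qquad\qquad
\begin{array}{ccccccccc}
 & & 1 & - & \cdots & - & r-1 & - & r\\[-2pt]
 & \diagup &&&&&&&\\[-5pt]
0 &&&&&&&& \big|\\[-5pt]
 & \diagdown &&&&&&&\\[-2pt]
 & & 2r & - & \cdots & - & r+2 & - & r+1
\end{array}
\]
Our purpose is to give a simpler proof of its Drinfeld presentation, which is due to
Lu, Pan, Wang and Zhang \cite[Theorem 4.7]{LPWZ25}.

For affine quantum groups, Drinfeld's current presentation was proved by Beck \cite{Be94}
and Damiani \cite{Da12,Da15}. Its analogues for affine iquantum groups were found in
\cite{LW21,Z22} for the split types, in \cite{LWZ23} for the above diagram with $r=1$, and in
\cite{LWZ24} for the quasi-split types in which no node is adjacent to its image under
$\tau$. The paper \cite{LPWZ25} settled the above diagram for $r\ge2$. Its theorem has since
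been used in equivariant K-theory \cite{LSX26} and for shifted iquantum groups \cite{LWW26}.

The proof in \cite{LPWZ25} builds an affine rank one subalgebra at every $\tau$-orbit of
finite nodes, with the help of an embedding of quantum affine $\mathfrak{sl}_2$ from
\cite{LWZ24}. It matches the braid group actions by using reduced expressions of the
fundamental translations and the formulas on integrable modules from \cite{WZ25}. The
relations between different orbits are then computed, or obtained by arguments from
\cite{LW21,Z22,LWZ24}. Injectivity comes from a filtration argument and the theorem of Beck
and Damiani for $\widehat{\mathfrak{sl}}_{2r+1}$.

We need only three earlier results, each of which is also an input of \cite{LPWZ25}: the Serre
presentation of $\U$, the ibraid group action with its standard properties, and the case
$r=1$ from \cite{LWZ23}, which we quote and do not reprove. The argument for $r\ge2$ has
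three parts.

\begin{enumerate}
\item Only the rank one subalgebra at $\{r,r+1\}$ is constructed. To match its root
vectors with those of $\U$, it suffices to check that a translation fixes the two
imaginary root vectors of degree one. This follows from the Leibniz rule for
$v$-commutators (Lemma~\ref{lem:Leibniz}).
\item The imaginary root vectors at the node $i+1$ act as shift derivations on the real
root vectors at $i$ and $\tau i$. This produces all relations at the orbit $\{i,\tau i\}$.
The translation invariance of the imaginary root vectors there reduces to
$\gcd(1-N^m,(1-N)^m)=1-N$ (Proposition~\ref{prop:step}).
\item After a twist by a finite braid group element, the Serre relations at the node $0$
reduce to three short identities among currents (Lemma~\ref{lem:three}). This gives
the inverse isomorphism, with no filtration or basis theorem.
\end{enumerate}

Several ingredients are borrowed. The root vectors, the homomorphism $\aleph$ of
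Section~\ref{sec:rankone} and the way its Serre relations are checked come from
\cite{LPWZ25}. Our Lemma~\ref{lem:comm}(1) rearranges commutator computations in
\cite[Lemmas 5.8--5.9]{LPWZ25}. The quadratic relation between adjacent nodes is obtained by
Beck's argument \cite[Lemma 3.3]{Be94}. Deriving a family of relations from its lowest member
by bracketing with Cartan currents is a classical device \cite{Lev93,Da12}, and generating
functions are used to verify relations in \cite{Z22,LWZ24}. For iYangians, Huang and Lu
\cite{HL26} use derivations from the orbit $\{r-1,r+2\}$ to obtain relations at $\{r,r+1\}$,
in the direction opposite to ours. An approach to the current algebras through iHopf
algebras, due to M.~Lu and X.~Pan, is described in the introductions of \cite{HL26,ALPV26}.
We know that work only from these accounts, and our comparison of proofs is with \cite{LPWZ25}.

Section~\ref{sec:prelim} collects the definitions and the quoted results.
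Section~\ref{sec:rankone} treats the rank one subalgebra. In Section~\ref{sec:main} we state
the main theorem and prove bijectivity, granting that the root vectors satisfy the current
relations. Those relations are verified in Section~\ref{sec:verify}.

\section{Affine iquantum groups and their symmetries}\label{sec:prelim}

\subsection{The Serre presentation}

Let $\I=\{0,1,\dots,2r\}$ and $\I_0=\I\setminus\{0\}$. Let $(c_{ij})_{i,j\in\I}$ be the Cartan
matrix of type $A_{2r}^{(1)}$, with simple roots $\alpha_i$ and $\delta=\sum_i\alpha_i$. Put
$\tau0=0$ and $\tau i=2r+1-i$ for $i\in\I_0$. Note that, for $i,j\in\I_0$,
\begin{equation}\label{eq:onezero}
c_{ij}\,c_{\tau i,j}=0\qquad\text{unless } i,j\in\{r,r+1\}.
\end{equation}
All algebras are over $\Q(v)$. We write $[m]=(v^m-v^{-m})/(v-v^{-1})$ and
\[
[a,u]_t=au-t\,ua,\qquad S_a(u)=\big[a,[a,u]_v\big]_{v^{-1}}=a^2u-[2]aua+ua^2 .
\]
By \cite{CLW21}, $\U$ has generators $B_i,\K_i^{\pm1}$ $(i\in\I)$ and defining relations
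\begin{align}
\K_i\K_j&=\K_j\K_i,\qquad \K_iB_j=v^{c_{\tau i,j}-c_{ij}}B_j\K_i,\label{eq:S1}\\
[B_i,B_j]&=\delta_{j,\tau i}\,\frac{\K_{\tau i}-\K_i}{v-v^{-1}}\qquad(c_{ij}=0),\label{eq:S2}\\
S_{B_i}(B_j)&=\begin{cases}
-v^{-1}\K_0B_j&\text{if } i=0,\\
-v[2](\K_iB_i+B_i\K_{\tau i})&\text{if } j=\tau i,\\
0&\text{otherwise}
\end{cases}\qquad(c_{ij}=-1).\label{eq:S3}
\end{align}
The elements $\K_0$ and $\K_i\K_{\tau i}$ are central, and $B_0$ commutes with every $\K_i$.
The generators indexed by $\I_0$ generate the iquantum group $\Uf$ of finite type, whose
defining relations are \eqref{eq:S1}--\eqref{eq:S3} for $i,j\in\I_0$.

\subsection{The ibraid group action}

The relative Weyl group $W_\tau$ has Coxeter generators $\bs_0=s_0$, $\bs_i=s_is_{\tau i}$
$(1\le i<r)$ and $\bs_r=s_rs_{r+1}s_r$. Let $\sigma$ be the anti-involution of $\U$ with
$\sigma(B_i)=B_i$ and $\sigma(\K_i)=\K_{\tau i}$. Define $\widehat\K_\mu$, multiplicatively in
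$\mu\in\Z\I$, by
\[
\widehat\K_{\alpha_0}=\K_0,\quad \widehat\K_{\alpha_r}=v\K_r,\quad
\widehat\K_{\alpha_{r+1}}=\K_{r+1},\quad \widehat\K_{\alpha_i}=-v\K_i\ \text{ for all other } i.
\]

\begin{theorem}[\cite{WZ23,Z23,LWZ23}]\label{thm:braid}
There are automorphisms $\T_i=\T_{\tau i}$ $(i\in\I)$ of $\U$ which satisfy the braid relations
of $W_\tau$, and hence define $\T_w$ for $w\in W_\tau$. One has $\T_i^{-1}=\sigma\T_i\sigma$,
$\T_w(\widehat\K_\mu)=\widehat\K_{w\mu}$, and $\T_i(B_j)=B_j$ if $c_{ij}=c_{\tau i,j}=0$.
Moreover:
\begin{enumerate}
\item $\T_0(B_0)=\K_0^{-1}B_0$, and $\T_0(B_j)=[B_j,B_0]_v$ for $j=1,2r$.
\item If $c_{i,\tau i}=0$, then $\T_i(B_i)=-\K_i^{-1}B_{\tau i}$, and $\T_i(B_j)=[B_j,B_i]_v$
for $j\in\I_0$ with $c_{ij}=-1$. If $r\ge2$, then
$\T_1(B_0)=[[B_0,B_i]_v,B_{\tau i}]_v-vB_0\K_i$ for both $i=1$ and $i=2r$.
\item If $c_{i,\tau i}=-1$, then $\T_i(B_i)=-v^{-2}B_i\K_{\tau i}^{-1}$, and
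$\T_i(B_j)=[[B_j,B_i]_v,B_{\tau i}]_v-\K_iB_j$ whenever $c_{ij}=-1$ and $c_{\tau i,j}=0$.
\end{enumerate}
\end{theorem}

For $r\ge2$ we also use the standard property
\begin{equation}\label{eq:fix}
\T_w(B_i)=B_j\qquad\text{if } w\alpha_i=\alpha_j ;
\end{equation}
see \cite[Theorem 7.13]{WZ23} and \cite[Lemma 2.9]{LWZ24}. As for quantum groups, it reduces
to parabolic subgroups of rank two, which here are of finite type.

For $i\in\I_0$, let $\varpi_i\in W_\tau$ be the translation which subtracts $\delta$ from
$\alpha_i$ and $\alpha_{\tau i}$ and fixes the other $\alpha_j$, $j\in\I_0$. Put
$\Omega_i=\Omega_{\tau i}=\T_{\varpi_i}$ and $\Omega_0=1$. Since $\varpi_1$ is the translation
by the highest root,
\begin{equation}\label{eq:Om1}
\Omega_1=\T_0\T_1\cdots\T_{r-1}\T_r\T_{r-1}\cdots\T_1 .
\end{equation}
The Bernstein--Lusztig relations in the affine braid group
(\cite[Lemma 4.4]{Lus83}, \cite[\S2.7]{Lus89}) read
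\begin{equation}\label{eq:BL}
\begin{gathered}
\Omega_i\Omega_j=\Omega_j\Omega_i,\qquad \Omega_i\T_j=\T_j\Omega_i\qquad(1\le i\ne j\le r),\\
\T_i^{-1}\Omega_i\T_i^{-1}=\Omega_{i-1}\Omega_i^{-1}\Omega_{i+1}\qquad(1\le i<r).
\end{gathered}
\end{equation}
The central element $C=-\widehat\K_\delta=-v^{2r-1}\K_0\K_1\cdots\K_{2r}$ is fixed by all
$\T_i$. For $i,j\in\I_0$ with $j\notin\{i,\tau i\}$, we have
\begin{equation}\label{eq:OmK}
\Omega_i(\K_i)=-C^{-1}\K_i,\qquad \Omega_i(\K_j)=\K_j,\qquad \Omega_i(B_j)=B_j .
\end{equation}

\subsection{Root vectors and current relations}

We recall the definitions of \cite{LWZ23,LPWZ25}. Fix $o\colon\I_0\to\{\pm1\}$ with
$o(i+1)=-o(i)$, so that $o(\tau i)=-o(i)$. Put
\[
G=\T_1\cdots\T_{r-1},\qquad b=G^{-1}(B_0),\qquad
\kappa=G^{-1}(\K_0)=\widehat\K_{\delta-\alpha_r-\alpha_{r+1}}=-v^{-1}C\K_r^{-1}\K_{r+1}^{-1}.
\]
The real root vectors are $B_{i,k}=o(i)^k\Omega_i^{-k}(B_i)$, for $i\in\I_0$ and $k\in\Z$. We
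abbreviate
\begin{align*}
Q_{ij}(k,l)&=[B_{i,k},B_{j,l+1}]_{v^{-c_{ij}}}+[B_{j,l},B_{i,k+1}]_{v^{-c_{ij}}}=Q_{ji}(l,k),\\
\mathbb S_{ij}(k_1,k_2|l)&=\Sym\big(B_{i,k_1}B_{i,k_2}B_{j,l}-[2]B_{i,k_1}B_{j,l}B_{i,k_2}
+B_{j,l}B_{i,k_1}B_{i,k_2}\big),
\end{align*}
where $\Sym F(k_1,k_2)=F(k_1,k_2)+F(k_2,k_1)$. Put $\Theta_{i,0}=(v-v^{-1})^{-1}$, and
$\Theta_{i,m}=0$ for $m<0$. If $c_{i,\tau i}=0$, the imaginary root vectors are
\begin{equation}\label{eq:ThA}
\Theta_{i,m}=[B_{i,m},B_{\tau i}]\,\K_{\tau i}^{-1}\qquad(m\ge1).
\end{equation}
If $i\in\{r,r+1\}$, they are
\begin{align}
\Theta_{i,1}&=vC[B_i,B_{\tau i,-1}]_{v^{-1}}\K_{\tau i}^{-1}+o(i)v\,b\,\K_i,\label{eq:Th1}\\
\Theta_{i,m}&=vC\Theta_{i,m-2}-C\big(Q_{i,\tau i}(m-2,-1)
+\delta_{m,2}\Theta_{\tau i,0}\K_i\big)\K_{\tau i}^{-1}\qquad(m\ge2).\label{eq:Thm}
\end{align}
The elements $H_{i,m}$ and $\Theta_{i,m}$ $(m\ge1)$ determine each other through
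\begin{equation}\label{eq:exp}
\bTH_i(z):=(v-v^{-1})\sum_{m\ge0}\Theta_{i,m}z^m=\exp\Big((v-v^{-1})\sum_{m\ge1}H_{i,m}z^m\Big).
\end{equation}
In particular $H_{i,1}=\Theta_{i,1}$. We also write
$\check\Theta_{i,m}=\Theta_{i,m}-vC\Theta_{i,m-2}$.

\begin{definition}\label{def:D}
The algebra $\D={}^{\mathrm{Dr}}\U$ has generators $B_{i,k},H_{i,m},\K_i^{\pm1},C^{\pm1}$
$(i\in\I_0$, $k\in\Z$, $m\ge1)$ and the following relations, where $\Theta_{i,m}$ is given by
\eqref{eq:exp}:
\begin{gather}
C\text{ is central},\quad[\K_i,\K_j]=[\K_i,H_{j,m}]=0,\quad
\K_iB_{j,l}=v^{c_{\tau i,j}-c_{ij}}B_{j,l}\K_i,\tag{D1}\label{D1}\\
[H_{i,m},H_{j,n}]=0,\tag{D2}\label{D2}\\
[H_{i,m},B_{j,l}]=\frac{[mc_{ij}]}{m}B_{j,l+m}-\frac{[mc_{\tau i,j}]}{m}C^mB_{j,l-m},
\tag{D3}\label{D3}\\
[B_{i,k},B_{\tau i,l}]=C^l\K_{\tau i}\Theta_{i,k-l}-C^k\K_i\Theta_{\tau i,l-k}
\qquad(c_{i,\tau i}=0),\tag{D4}\label{D4}\\
Q_{i,\tau i}(k,l)=-C^k\K_i\check\Theta_{\tau i,l-k+1}-C^l\K_{\tau i}\check\Theta_{i,k-l+1}
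\qquad(c_{i,\tau i}=-1),\tag{D5}\label{D5}\\
[B_{i,k},B_{j,l}]=0\qquad(c_{ij}=0,\ j\ne\tau i),\tag{D6}\label{D6}\\
Q_{ij}(k,l)=0\qquad(j\ne\tau i),\tag{D7}\label{D7}\\
\mathbb S_{ij}(k_1,k_2|l)=0\qquad(c_{ij}=-1,\ j\ne\tau i),\tag{D8}\label{D8}
\end{gather}
and, if $c_{i,\tau i}=-1$,
\begin{equation}\tag{D9}\label{D9}
\begin{split}
\mathbb S_{i,\tau i}(k_1,k_2|l)=[2]\Sym\sum_{p\ge0}v^{2p}\Big(
&\big[\check\Theta_{\tau i,l-k_2-p}\K_i,B_{i,k_1-p}\big]_{v^{-4p-1}}C^{k_2+p}\\
&+v\big[B_{i,k_1+p+1},\check\Theta_{i,k_2-l-p+1}\K_{\tau i}\big]_{v^{-4p-3}}C^{l-1}\Big).
\end{split}
\end{equation}
\end{definition}

The relabelling $i\leftrightarrow\tau i$, with $o$ replaced by $o\circ\tau$, respects all these
definitions and leaves $\T_i$, $b$, $\kappa$ and $C$ unchanged. So every statement below has a
mirror statement with the same proof. This is what we mean by ``by symmetry''.

\subsection{The case of rank one}

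\begin{theorem}[{\cite[Theorem 5.5]{LWZ23}}]\label{thm:rankone}
For $r=1$, there is an isomorphism $\D\to\U$ sending each generator to the element with the
same name.
\end{theorem}

Write $\Ud$ for the algebra $\U$ with $r=1$. We label its nodes by $0,r,r+1$, and put a dot on
its elements when confusion is possible. In $\Ud$ we have $b=B_0$, $\kappa=\K_0$ and
$\Omega_r=\T_0\T_r$. Hence, for $i\in\{r,r+1\}$,
\begin{gather}
[B_i,b]_v=-o(i)v^2\kappa\,B_{i,-1}\K_{\tau i},\label{eq:Bb}\\
\Theta_{i,1}=-o(i)L_i(b),\qquad\text{where }
L_i(u):=\big[B_i,[B_{\tau i},u]_v\big]_{v^2}-vu\K_i.\label{eq:L}
\end{gather}
Indeed, \eqref{eq:Bb} is read off from Theorem~\ref{thm:braid}. Substituting it, for the index
$\tau i$, into \eqref{eq:Th1} and using $\K_iB_i=v^{-3}B_i\K_i$ gives \eqref{eq:L}.

\section{The affine rank one subalgebra}\label{sec:rankone}

From now on $r\ge2$. In this section we map $\Ud$ to $\U$ and show that root vectors go to root
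vectors. We write
\[
x=B_{r-1},\qquad e=B_r,\qquad f=B_{r+1},\qquad y=B_{r+2}.
\]
Thus $[x,f]=[y,e]=0$, and conjugation by $\K_r$ multiplies $x,e,f,y$ by $v,v^{-3},v^3,v^{-1}$
respectively. Conjugation by $\K_{r+1}$ multiplies them by the inverse scalars.

\subsection{A conjugate of $\T_0$}

Put $\T_*=G^{-1}\T_0G$ and $X_i=\Omega_i\Omega_{i-1}^{-1}$. By \eqref{eq:BL} and \eqref{eq:Om1},
\begin{equation}\label{eq:X}
X_{i+1}=\T_i^{-1}X_i\T_i^{-1}\quad(1\le i<r),\qquad\text{and hence}\qquad X_r=\T_*\T_r .
\end{equation}
Let $\theta$ be the longest element of $\langle\bs_1,\dots,\bs_{r-1}\rangle$ and put
$\Gamma=\T_\theta$. Then
\begin{equation}\label{eq:Gfac}
\Gamma=\T_{\theta'}\,G=\T_{\theta''}\,\T_{r-1}\cdots\T_1,
\end{equation}
where $\theta'$ and $\theta''$ are the longest elements of $\langle\bs_2,\dots,\bs_{r-1}\rangle$
and $\langle\bs_1,\dots,\bs_{r-2}\rangle$. As $\T_{\theta'}$ fixes $B_0,\K_0$ and commutes with
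$\T_0$, we may replace $G$ by $\Gamma$ in the definitions of $b$, $\kappa$ and $\T_*$. For
$1\le j<r$ we have $\bs_{r-j}\theta\alpha_j=\alpha_{r-j}$, so $\Gamma(B_j)=\T_{r-j}(B_{r-j})$ by
\eqref{eq:fix}. Using also $\Gamma^{-1}=\sigma\Gamma\sigma$ and symmetry, we get
\begin{equation}\label{eq:Gamma}
\Gamma(B_j)=-\K_{r-j}^{-1}B_{\tau(r-j)},\qquad
\Gamma^{-1}(B_{\tau j})=-B_{r-j}\K_{r-j}^{-1}\qquad(1\le j<r).
\end{equation}

\begin{lemma}\label{lem:b}
The following hold in $\U$.
\begin{enumerate}
\item $\T_*(b)=\kappa^{-1}b$, $\T_*(\K_r)=\kappa\K_r$, $\T_*(e)=[e,b]_v$,
$\T_*^{-1}(e)=[b,e]_v$, and $S_b(e)=-v^{-1}\kappa e$.
\item $\kappa\T_*(x)=[x,b]_v$, $\kappa\T_*^{-1}(x)=[b,x]_v$, $S_x(b)=0$, and $\T_*$ fixes
$[x,e]_v$.
\item The element $b$ commutes with every $\K_j$, and with $B_j$ for $1\le j\le r-2$.
\item $\Omega_j(b)=b$ for $1\le j<r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first two formulas are immediate from Theorem~\ref{thm:braid}. The element
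$G(e)=[B_r,[B_{r-1},\dots[B_2,B_1]_v\dots]_v]_v$ is a combination of words which contain $B_1$
once, and whose other letters commute with $B_0$ and are fixed by $\T_0$. So the formulas for
$\T_0^{\pm1}(B_1)$ and $S_{B_0}(B_1)$ remain true with $G(e)$ in place of $B_1$. Now apply
$G^{-1}$.

(2) Since $\Gamma(x)=-\K_1^{-1}B_{2r}$ and $\T_0^{\pm1}(\K_1)=\K_0\K_1$, applying $\Gamma$ reduces
the first three claims to the formulas for $\T_0^{\pm1}(B_{2r})$ and to $S_{B_{2r}}(B_0)=0$.
For the last claim, $[x,e]_v=G^{-1}(e)$ and $\T_0(e)=e$.

(3) Apply $\Gamma$ and use \eqref{eq:Gamma}.

(4) By \eqref{eq:fix}, $\T_1\T_0\T_1(B_0)=B_0$. So \eqref{eq:Om1} gives
$\Omega_1\T_1^{-1}(B_0)=\T_0\T_1(B_0)=\T_1^{-1}(B_0)$. Since $X_1=\Omega_1$ commutes with
$\T_2,\dots,\T_{r-1}$, it fixes $b$. For $1\le j\le r-2$ we have $G\T_j=\T_{j+1}G$, so $\T_j$
fixes $b$. By \eqref{eq:X}, all of $X_1,\dots,X_{r-1}$ fix $b$.
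\end{proof}

\subsection{The action of $\T_r$}

By \eqref{eq:fix}, $\T_{r-1}\T_r\T_{r-1}$ fixes $e$ and $f$. In other words,
\begin{equation}\label{eq:flip}
\T_r([e,x]_v)=[x,e]_v,\qquad \T_r([f,y]_v)=[y,f]_v .
\end{equation}

\begin{lemma}\label{lem:Leibniz}
We have $S_e(b)=0$, and $X_r$ fixes $L_r(b)$.
\end{lemma}

\begin{proof}
Let $Y$ be the subalgebra generated by $B_j,\K_j^{\pm1}$ for
$j\in\I\setminus\{r-1,r,r+1,r+2\}$. Its elements commute with $e,f,\K_r$ and are fixed by $\T_r$.
We have
\[
b=\T_{r-1}^{-1}\cdots\T_2^{-1}\big([B_{2r},[B_1,B_0]_v]_v-v\K_{2r}B_0\big),
\]
and $\T_{r-1}^{-1}\cdots\T_2^{-1}$ fixes $B_0\in Y$ and sends $B_1$, $B_{2r}$, $\K_{2r}$ into $YxY$,
$YyY$, $Y\K_{r+2}$ respectively. So $b$ is a sum of elements
\begin{equation}\label{eq:shape}
pq,\qquad qp,\qquad c\,\K_{r+2}\qquad(p\in YxY,\ q\in YyY,\ c\in Y).
\end{equation}
Each of these is killed by $S_e$, because $S_e(p)=0$, $[e,q]=0$ and $[e,\K_{r+2}]_v=0$.

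Put $L=L_r$ and $L'(u)=[[u,e]_v,f]_{v^2}-v\K_ru$. Lemma~\ref{lem:b}(1) and its mirror give
$\T_*(L'(b))=L(b)$. By \eqref{eq:X}, it remains to show that $\T_r(L(u))=L'(u)$ for each $u$ in
\eqref{eq:shape}. Formula \eqref{eq:flip} holds with $p,q$ in place of $x,y$, and
\[
\T_r(p)=[[p,e]_v,f]_v-\K_rp,\qquad \T_r^{-1}(q)=[e,[f,q]_v]_v-q\K_r .
\]
We also have $[f,p]=[e,q]=0$, $\K_rp=vp\K_r$ and $\K_rq=v^{-1}q\K_r$. The Leibniz rules
\[
[e,uu']_{v^2}=[e,u]_vu'+vu[e,u']_v,\qquad [uu',f]_{v^2}=u[u',f]_v+v[u,f]_vu'
\]
therefore give
\begin{align*}
L(pq)&=[e,p]_v[f,q]_v+v\,p\,\T_r^{-1}(q),& L'(pq)&=[p,e]_v[q,f]_v+v\,\T_r(p)\,q,\\
L(qp)&=\T_r^{-1}(q)\,p+v[f,q]_v[e,p]_v,& L'(qp)&=q\,\T_r(p)+v[q,f]_v[p,e]_v .
\end{align*}
Thus $\T_r$ takes the left column to the right column. Finally, $\K_{r+2}e=v^{-1}e\K_{r+2}$ and
$\K_{r+2}f=vf\K_{r+2}$, so
\[
L(\K_{r+2})=L'(\K_{r+2})=\big((1-v^2)[e,f]_v-v\K_r\big)\K_{r+2}.
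\]
This element is fixed by $\T_r$, which multiplies $\K_{r+2}$ by $v\K_r\K_{r+1}$ and each of
$ef$, $fe$, $\K_r$ by $(v\K_r\K_{r+1})^{-1}$.
\end{proof}

\subsection{Compatibility of root vectors}

\begin{proposition}\label{prop:aleph}
There is a homomorphism $\aleph\colon\Ud\to\U$ with $\dot B_0\mapsto b$, $\dot\K_0\mapsto\kappa$,
$\dot C\mapsto C$ and
\[
\dot\K_i\mapsto\K_i,\qquad\dot B_{i,k}\mapsto B_{i,k},\qquad\dot\Theta_{i,m}\mapsto\Theta_{i,m}
\qquad(i=r,r+1).
\]
Its image is fixed pointwise by $\Omega_1,\dots,\Omega_{r-1}$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:b} and \ref{lem:Leibniz} and symmetry, the elements $b,e,f,\kappa,\K_r,\K_{r+1}$
satisfy the defining relations of $\Ud$. This defines $\aleph$, and
$\aleph(\dot C)=-v\kappa\K_r\K_{r+1}=C$. The last assertion follows from \eqref{eq:OmK} and
Lemma~\ref{lem:b}(4). Consequently $\Omega_r$ agrees with $X_r=\T_*\T_r$ on the image. By
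\eqref{eq:L}, Lemma~\ref{lem:Leibniz} and symmetry, $\Omega_r$ fixes
$h_i:=\aleph(\dot H_{i,1})$ for $i=r,r+1$.

Put $d_k=o(r)\Omega_r\aleph(\dot B_{r,k})-\aleph(\dot B_{r,k-1})$. Since
$\T_*\T_r(e)=-v^{-2}[e,b]_v(\kappa\K_{r+1})^{-1}$, formula \eqref{eq:Bb} in $\Ud$ gives $d_0=0$.
Relation \eqref{D3} in $\Ud$ gives
\[
[h_r,d_k]=[2]d_{k+1}+Cd_{k-1},\qquad [h_{r+1},d_k]=-d_{k+1}-[2]Cd_{k-1}.
\]
As $[2]^2\ne1$, the vanishing of $d_k$ implies that of $d_{k\pm1}$. Hence
$\aleph(\dot B_{r,k})=B_{r,k}$ for all $k$, and likewise for $r+1$. The imaginary root vectors
are defined by \eqref{eq:Th1}--\eqref{eq:Thm} in both algebras, so they correspond too.
\end{proof}

\section{The Drinfeld presentation}\label{sec:main}

In this section we state the main theorem and construct the inverse isomorphism.

\subsection{The main theorem}

\begin{theorem}[{\cite[Theorem 4.7]{LPWZ25}}]\label{thm:main}
For every $r\ge1$ there is a $\Q(v)$-algebra isomorphism $\Phi\colon\D\to\U$ such that
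\[
B_{i,k}\mapsto B_{i,k},\quad\Theta_{i,m}\mapsto\Theta_{i,m},\quad\K_i\mapsto\K_i,\quad
C\mapsto o(i)o(\tau i)\K_i^{-1}\T_{\varpi_i}^{-1}(\K_i)
\]
for $i\in\I_0$, $k\in\Z$ and $m\ge1$.
\end{theorem}

By \eqref{eq:OmK}, the prescribed image of $C$ is the element $C$ of $\U$. The case $r=1$ is
Theorem~\ref{thm:rankone}, and we keep the assumption $r\ge2$.

We use the abbreviations $B_i=B_{i,0}$ and $x,e,f$ in $\D$ as well. Theorem~\ref{thm:rankone}
gives a homomorphism $\Ud\to\D$ which sends each Drinfeld generator to its namesake. Let
$b,\kappa\in\D$ be the images of $\dot B_0,\dot\K_0$. In view of Proposition~\ref{prop:aleph}, the
formulas \eqref{eq:Th1}, \eqref{eq:Bb}, \eqref{eq:L} and $C=-v\kappa\K_r\K_{r+1}$ now hold in both
$\D$ and $\U$. There is also a homomorphism
\[
\pi\colon\Uf\to\D,\qquad B_i\mapsto B_i,\quad\K_i\mapsto\K_i .
\]
Indeed, the relations between $e$ and $f$ come from $\Ud$, and the others are cases of \eqref{D1},
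\eqref{D4}, \eqref{D6} and \eqref{D8}.

\subsection{Commutators in degree one}

The next lemma will be used in $\D$ to construct the inverse of $\Phi$, and in $\U$ to construct
$\Phi$. Put $\epsilon=o(r-1)$ and
\[
x^\pm=\epsilon B_{r-1,\pm1},\qquad P(u)=[[u,e]_v,f]_v-\K_ru .
\]

\begin{lemma}\label{lem:comm}
Consider either $\D$ or $\U$, and suppose that \eqref{D1}, \eqref{D6} and $Q_{r,r-1}(-1,-1)=0$
hold in it.
\begin{enumerate}
\item We have
\begin{align}
[[e,b]_v,x]&=-v\kappa[x^-,e]_v\K_{r+1},\label{eq:ebx}\\
[\Theta_{r,1},x]=-B_{r-1,1}\ &\Longleftrightarrow\
x^+=\big[[x,e]_v,[f,b]_v\big]_v-\K_r[x,b]_v,\label{eq:I}\\
[\Theta_{r+1,1},x]=CB_{r-1,-1}\ &\Longleftrightarrow\ [b,x]_v=\kappa P(x^-).\label{eq:II}
\end{align}
\item If $1\le i<r$ and $[\Theta_{i+1,1},B_i]=-B_{i,1}$, then
\[
[B_i,B_{i,1}]_{v^{-2}}=\begin{cases}0&\text{if } i<r-1,\\
o(r)v\,S_x(b)\K_r&\text{if } i=r-1.\end{cases}
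\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:Bb}, $[[e,b]_v,x]=\epsilon v\kappa[B_{r,-1},x]_v\K_{r+1}$. The relation
$Q_{r,r-1}(-1,-1)=0$ says that $[B_{r,-1},x]_v=-\epsilon[x^-,e]_v$, and \eqref{eq:ebx} follows.

By \eqref{eq:Bb} again, $f'=[f,b]_v$ satisfies $f'x=vxf'$. Therefore
\[
[L_r(b),x]=[ef'-v^2f'e,x]-v[b\K_r,x]=-\big[[x,e]_v,f'\big]_v+\K_r[x,b]_v .
\]
Since $\Theta_{r,1}=\epsilon L_r(b)$, this proves \eqref{eq:I}. Next, $[f,x]=0$ and \eqref{eq:ebx}
give
\[
[L_{r+1}(b),x]=\big[f,[[e,b]_v,x]\big]_{v^2}-v[b\K_{r+1},x]
=\big(\kappa[[x^-,e]_v,f]_v-[b,x]_v\big)\K_{r+1}.
\]
Since $\Theta_{r+1,1}=-\epsilon L_{r+1}(b)$ and $-Cx^-=\kappa\K_rx^-\K_{r+1}$, this proves
\eqref{eq:II}.

(2) Put $K=\K_{\tau(i+1)}$, so that $KB_{i,l}=v^{-1}B_{i,l}K$. The hypothesis gives
$[B_i,\Theta_{i+1,1}K]_v=B_{i,1}K$, and hence
\[
S_{B_i}(\Theta_{i+1,1}K)=[B_i,B_{i,1}]_{v^{-2}}K .
\]
We evaluate the left side in a second way. The element $B_i$ commutes with all
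$B_{\tau(i+1),l}$. Also $S_{B_i}(B_{i+1,k})=0$ for all $k$: in $\D$ by \eqref{D8}, and in $\U$ by
applying $\Omega_{i+1}^{-k}$ to \eqref{eq:S3}. So $S_{B_i}$ kills the product of $B_{i+1,k}$ and
$B_{\tau(i+1),l}$ in either order. The claim now follows from \eqref{eq:ThA} if $i<r-1$, and from
\eqref{eq:Th1} if $i=r-1$.
\end{proof}

\subsection{The inverse map}

\begin{lemma}\label{lem:three}
In $\D$ we have $S_x(b)=0$, $\big[b,[x,e]_v\big]=0$ and $S_b(x)=-v^{-1}\kappa x$.
\end{lemma}

\begin{proof}
The first identity follows from Lemma~\ref{lem:comm}(2), \eqref{D3} and
$2[x,B_{r-1,1}]_{v^{-2}}=Q_{r-1,r-1}(0,0)=0$.

By \eqref{D3}, the right-hand identities in \eqref{eq:I} and \eqref{eq:II} hold in $\D$.
Definition~\ref{def:D} shows that $\D$ has an automorphism $t$ with $t(B_{j,l})=o(j)B_{j,l-1}$ and
$t(\K_j)=-C^{-1}\K_j$ for $j\in\{r-1,r+2\}$, which fixes the other generators. It fixes $b$, and
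sends $x^+$ to $x$ and $x$ to $x^-$.

In $\Uf$ we have $\T_r(x)=P(x)$ and $\T_r(e)=-v^{-2}e\K_{r+1}^{-1}$, so \eqref{eq:flip} reads
$[P(x),e]=v[x,e]_v\K_{r+1}$. Applying $t\pi$ replaces $x$ by $x^-$ in this identity. Together with
\eqref{eq:II} and \eqref{eq:ebx}, this gives
\[
\big[b,[x,e]_v\big]=[[b,x]_v,e]+[[e,b]_v,x]
=\kappa[P(x^-),e]-v\kappa[x^-,e]_v\K_{r+1}=0 .
\]
As $b$ commutes with $[x,e]_v$ and $\K_r$, we can now rewrite \eqref{eq:I} as $x^+=[P(x),b]_v$.
Applying $t$ and using \eqref{eq:II}, we obtain $\kappa x=[[b,x]_v,b]_v=-vS_b(x)$.
\end{proof}

\begin{proposition}\label{prop:Psi}
There is a surjective homomorphism $\Psi\colon\U\to\D$ which agrees with $\pi\Gamma^{-1}$ on $\Uf$
and satisfies $\Psi(B_0)=b$ and $\Psi(\K_0)=\kappa$.
\end{proposition}

\begin{proof}
Since $\Gamma$ restricts to an automorphism of $\Uf$, only the relations involving the node $0$
need checking. In $\D$ the element $\kappa$ is central. Solving \eqref{eq:Th1} for $b$ and using
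\eqref{D1}, \eqref{D3} and \eqref{D6}, we see that $b$ commutes with every $\K_j$ and with
$B_1,\dots,B_{r-2}$. By symmetry, the following three cases cover the remaining relations.

For $2\le j<r$, the element $\Psi(B_{\tau j})=-B_{r-j}\K_{r-j}^{-1}$ given by \eqref{eq:Gamma}
commutes with $b$.

By \eqref{eq:Gfac},
$\Gamma^{-1}(e)=\T_1^{-1}\cdots\T_{r-1}^{-1}(e)=[[\dots[B_1,B_2]_v,\dots,B_{r-1}]_v,e]_v$. This
is a combination of products $u[x,e]_vu'$, where $u,u'$ are words in $B_1,\dots,B_{r-2}$. So
$\Psi(B_r)$ commutes with $b$ by Lemma~\ref{lem:three}.

Finally, $\Psi(B_{2r})=-x\K_{r-1}^{-1}$. After the factors $\K_{r-1}^{-1}$ are moved to the right,
the two Serre relations between $B_0$ and $B_{2r}$ become $S_x(b)=0$ and
$S_b(x)=-v^{-1}\kappa x$. Both hold by Lemma~\ref{lem:three}. Thus $\Psi$ exists.

The image of $\Psi$ contains $\pi(\Uf)$, $b$ and $\kappa^{\pm1}$, and hence the image of $\Ud$.
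So it contains $C^{\pm1}$ and all generators indexed by $r,r+1$. Suppose that it contains
$H_{i+1,1}$ and $H_{\tau(i+1),1}$, where $1\le i<r$. Since
\[
[H_{i+1,1},B_{i,k}]=-B_{i,k+1},\qquad[H_{\tau(i+1),1},B_{i,k}]=CB_{i,k-1},
\]
it contains all $B_{i,k}$, and by symmetry all $B_{\tau i,k}$. By \eqref{D4} it then contains all
$H_{i,m}$ and $H_{\tau i,m}$. Surjectivity follows by downward induction on $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Section~\ref{sec:verify} shows that $\Phi$ is a homomorphism. The map $\Phi\pi$ is the inclusion
of $\Uf$, we have $\Phi(\kappa)=\kappa$, and $\Phi(b)=b$ by \eqref{eq:Th1}. Hence
$\Phi\Psi=\Gamma^{-1}$, as both sides agree on the generators of $\U$. So $\Psi$ is injective, and
it is surjective by Proposition~\ref{prop:Psi}. Therefore $\Phi$ is an isomorphism, with inverse
$\Psi\Gamma$.
\end{proof}

\section{Verification of the current relations}\label{sec:verify}

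We now prove that the root vectors in $\U$ satisfy \eqref{D1}--\eqref{D9}. From
Section~\ref{sec:main} we use only Lemma~\ref{lem:comm}. By Theorem~\ref{thm:rankone} and
Proposition~\ref{prop:aleph}, every relation whose nodes all lie in $\{r,r+1\}$ holds. This
includes \eqref{D5} and \eqref{D9}.

\subsection{Relations (D1), (D6), and (D7) for $j\neq i$}\label{ss:easy}

By \eqref{eq:BL} and \eqref{eq:OmK}, $\Omega_i$ sends $B_{j,l}$ to $o(j)B_{j,l-1}$ if
$j\in\{i,\tau i\}$ and fixes it otherwise. It multiplies each $\K_j$ by a central unit. Applying
these automorphisms to \eqref{eq:S1}--\eqref{eq:S3}, we obtain the last formula in \eqref{D1},
relation \eqref{D6}, and
\begin{equation}\label{eq:diagSerre}
\mathbb S_{ij}(k,k|l)=0\qquad(c_{ij}=-1,\ j\ne\tau i).
\end{equation}
Each $\K_i$ commutes with $b$ and with all products $B_{j,k}B_{\tau j,l}$, hence with all
$\Theta_{j,m}$. This proves \eqref{D1}.

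For $c_{ij}=0$, relation \eqref{D7} follows from \eqref{D6}. For $c_{ij}=-1$ we may assume that
$j=i+1\le r$, by symmetry and $Q_{ij}(k,l)=Q_{ji}(l,k)$. Evaluating
$\Omega_i\T_i^{-1}=\T_i\Omega_{i-1}\Omega_i^{-1}\Omega_j$ on $B_j$ gives
\[
\Omega_i([B_i,B_j]_v)=\T_i\Omega_j(B_j)=\Omega_j([B_j,B_i]_v).
\]
As $o(j)=-o(i)$, this says that $Q_{ij}(-1,-1)=0$. Powers of $\Omega_i$ and $\Omega_j$ give
$Q_{ij}(k,l)=0$ for all $k,l$. In particular, Lemma~\ref{lem:comm} applies to $\U$.

\subsection{A reformulation of (D3)}

Fix $i,j\in\I_0$ with $c_{\tau i,j}=0$, and put $a=c_{ij}$ and
$\bB_j(w)=\sum_{l\in\Z}B_{j,l}w^l$. For a formal series $A(z)=\sum_{k\in\Z}A_kz^k$ over $\U$, let
\[
\E(A)=(v^az-w)A(z)\bB_j(w)-(z-v^aw)\bB_j(w)A(z).
\]
The coefficient of $z^{k+1}w^{l+1}$ in $\E(A)$ is
\begin{equation}\label{eq:coef}
v^a\big([A_k,B_{j,l+1}]_{v^{-a}}+[B_{j,l},A_{k+1}]_{v^{-a}}\big).
\end{equation}
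If $j\ne i$, then \S\ref{ss:easy} shows that $\E(\bB_i)=0$ and that every $B_{\tau i,n}$ commutes
with $\bB_j(w)$. Hence
\begin{equation}\label{eq:Ekill}
\E\big(\bB_i(z)B_{\tau i,n}\big)=\E\big(B_{\tau i,n}\bB_i(z)\big)=0\qquad(j\ne i,\ n\in\Z).
\end{equation}
Put $\phi^+(z)=\K_{\tau i}\bTH_i(z)$ and $\phi^-(z)=\K_i\bTH_{\tau i}(C^{-1}z^{-1})$.

\begin{lemma}\label{lem:gf}
The series $\E(\phi^+)$ involves only powers $z^n$ with $n\ge1$, and $\E(\phi^-)$ only those with
$n\le0$. Relation \eqref{D3} for the pair $(i,j)$ is equivalent to $\E(\phi^+)=0$, and for the pair
$(\tau i,j)$ it is equivalent to $\E(\phi^-)=0$. The cases $m=1$ of these two relations are
equivalent to the vanishing of the coefficient of $z^1$ in $\E(\phi^+)$ and of $z^0$ in
$\E(\phi^-)$, respectively.
\end{lemma}

\begin{proof}
Conjugation by $\bTH_i(z)$ is the exponential of $\ad\log\bTH_i(z)$. So \eqref{D3} for $(i,j)$ and
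for $(\tau i,j)$ is equivalent, respectively, to
\begin{align*}
\bTH_i(z)\bB_j(w)&=\frac{1-v^{-a}z/w}{1-v^az/w}\,\bB_j(w)\bTH_i(z),\\
\bTH_{\tau i}(z)\bB_j(w)&=\frac{1-v^aCzw}{1-v^{-a}Czw}\,\bB_j(w)\bTH_{\tau i}(z).
\end{align*}
These identities of power series in $z$ always hold modulo $z$. They hold modulo $z^2$ exactly
when the corresponding case $m=1$ does. Clear the denominators, replace $z$ by $C^{-1}z^{-1}$ in
the second identity, and multiply on the left by $-w\K_{\tau i}$ and $v^az\K_i$ respectively.
Since $\K_{\tau i}\bB_j(w)=v^a\bB_j(w)\K_{\tau i}$ and $\K_i\bB_j(w)=v^{-a}\bB_j(w)\K_i$, the
differences of the two sides become $\E(\phi^+)$ and $\E(\phi^-)$.
\end{proof}

\subsection{Relation (D3) for $i=r,r+1$}

\begin{proposition}\label{prop:base}
Relation \eqref{D3} holds for $i\in\{r,r+1\}$ and all $j\in\I_0$.
\end{proposition}

\begin{proof}
By symmetry we may assume that $j<r$. First let $m=1$. Since $\Omega_j$ fixes $\Theta_{r,1}$ and
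$\Theta_{r+1,1}$, we may take $l=0$. If $j\le r-2$, then $B_j$ commutes with the image of $\aleph$
by Lemma~\ref{lem:b}(3), as required. If $j=r-1$, we verify the right-hand identities in
\eqref{eq:I} and \eqref{eq:II}. We have $x^\pm=\Omega_{r-1}^{\mp1}(x)=X_r^{\pm1}(x)$. So
\eqref{eq:X} and Lemma~\ref{lem:b} give
\begin{gather*}
x^+=\T_*\big([[x,e]_v,f]_v-\K_rx\big)=\big[[x,e]_v,[f,b]_v\big]_v-\K_r[x,b]_v,\\
[b,x]_v=\kappa\T_*^{-1}(x)=\kappa\T_r\Omega_{r-1}(x)=\kappa\Omega_{r-1}\T_r(x)=\kappa P(x^-).
\end{gather*}

For general $m$, use Lemma~\ref{lem:gf} with $i=r$. Multiplying \eqref{D5} with $l=0$ by $z^{k+1}$
and summing over $k$, we find
\[
z[\bB_r(z),B_{r+1,1}]_v+[B_{r+1},\bB_r(z)]_v
=\frac{(v-Cz^2)\phi^-(z)-(1-vCz^2)\phi^+(z)}{v-v^{-1}} .
\]
By \eqref{eq:Ekill}, $\E$ kills the left side. Hence
\[
(1-vCz^2)\,\E(\phi^+)=(v-Cz^2)\,\E(\phi^-).
\]
By the case $m=1$, the left side of this equation involves only $z^n$ with $n\ge2$, and the right
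side only $z^n$ with $n\le1$. So both sides vanish. The factors $1-vCz^2$ and $v-Cz^2$ are
invertible as Laurent series in $z$ and in $z^{-1}$ respectively, whence $\E(\phi^\pm)=0$.
\end{proof}

\subsection{Relations (D3), (D4) and (D7) at the other nodes}

\begin{proposition}\label{prop:step}
Let $1\le i<r$, and suppose that \eqref{D3} holds for the pairs $(i+1,j)$ and $(\tau(i+1),j)$, for
all $j$. Then, for $i'\in\{i,\tau i\}$, relation \eqref{D4} holds at $i'$, relation \eqref{D7} holds
for $(i',i')$, and \eqref{D3} holds for all pairs $(i',j)$.
\end{proposition}

\begin{proof}
For $m\ge1$, the derivation $\partial_m=-\frac m{[m]}\ad H_{i+1,m}$ satisfies
\[
\partial_mB_{i,k}=B_{i,k+m},\qquad\partial_mB_{\tau i,l}=-C^mB_{\tau i,l-m}.
\]
It kills $[B_i,B_{\tau i}]$, by \eqref{eq:S2} and \eqref{D1}.

\emph{Relation \eqref{D4}.} Fix $m\ge1$ and put $p_n=C^n[B_{i,m-n},B_{\tau i,-n}]$ for $n\in\Z$. The
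invertible linear operator $N=-C\Omega_i$ sends $p_n$ to $p_{n+1}$. Therefore
\[
0=\partial_m[B_i,B_{\tau i}]=(1-N^m)p_0,\qquad 0=\partial_1^m[B_i,B_{\tau i}]=(1-N)^mp_0 .
\]
The greatest common divisor of the polynomials $1-N^m$ and $(1-N)^m$ is $1-N$. So $Np_0=p_0$, and
$p_n=p_0=\K_{\tau i}\Theta_{i,m}$ for all $n$. This is \eqref{D4} for $k-l=m$. The case $k<l$ follows
by symmetry, and the case $k=l$ by applying $\Omega_i^{-k}$ to \eqref{eq:S2}.

\emph{Relation \eqref{D7}.} Lemmas~\ref{lem:comm}(2) and \ref{lem:b}(2) give
$Q_{ii}(0,0)=2[B_i,B_{i,1}]_{v^{-2}}=0$. Applying $\partial_m$ gives $2Q_{ii}(m,0)=0$. Applying
powers of $\Omega_i$, and using $Q_{ii}(k,l)=Q_{ii}(l,k)$, we get $Q_{ii}(k,l)=0$ for all $k,l$. The
same holds at $\tau i$ by symmetry.

\emph{Relation \eqref{D3}.} By \eqref{eq:onezero} and symmetry we may assume that $c_{\tau i,j}=0$.
Put $\psi=\phi^+-\phi^-=\sum_k\psi_kz^k$. By Lemma~\ref{lem:gf}, no power of $z$ occurs in both
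$\E(\phi^+)$ and $\E(\phi^-)$, so it suffices to prove that $\E(\psi)=0$. Relation \eqref{D4} reads
\[
(v-v^{-1})[B_{i,k},B_{\tau i,n}]=C^n\psi_{k-n}.
\]
If $j\ne i$, take $n=0$ and use \eqref{eq:Ekill}. If $j=i$, take the commutator of the relation
$[B_{i,l},B_{i,l+1}]_{v^{-2}}=0$ with $B_{\tau i,l-k}$. The result is
\[
[\psi_k,B_{i,l+1}]_{v^{-2}}+[B_{i,l},\psi_{k+1}]_{v^{-2}}=0\qquad(k,l\in\Z),
\]
which is $\E(\psi)=0$ by \eqref{eq:coef}.
\end{proof}

Starting from Proposition~\ref{prop:base}, downward induction on $i$ now gives \eqref{D3},
\eqref{D4} and \eqref{D7} in all cases.

\subsection{Relations (D2) and (D8)}

In \eqref{D2} we may assume that $j\notin\{r,r+1\}$. By \eqref{D3},
\begin{align*}
\big[H_{i,m},[B_{j,n},B_{\tau j}]\big]
={}&\frac{[mc_{ij}]}m\big([B_{j,n+m},B_{\tau j}]-C^m[B_{j,n},B_{\tau j,-m}]\big)\\
&+\frac{[mc_{\tau i,j}]}m\big([B_{j,n},B_{\tau j,m}]-C^m[B_{j,n-m},B_{\tau j}]\big).
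\end{align*}
Both differences vanish by \eqref{D4}. Thus $H_{i,m}$ commutes with every $\Theta_{j,n}$, and
\eqref{D2} follows.

Finally, let $c_{ij}=-1$ and $j\ne\tau i$, so that $c_{\tau j,i}=0$ by \eqref{eq:onezero}. The
derivation $\ad H_{j,m}$ sends $B_{i,k}$ to $-\frac{[m]}mB_{i,k+m}$, and $B_{j,l}$ to a combination
of $B_{j,l+m}$ and $C^mB_{j,l-m}$. Apply it to \eqref{eq:diagSerre}. The terms coming from $B_{j,l}$
vanish by \eqref{eq:diagSerre} again, and what remains is
$-\frac{2[m]}m\,\mathbb S_{ij}(k+m,k|l)=0$. This proves \eqref{D8}.

All the relations of Definition~\ref{def:D} therefore hold in $\U$, and the proof of
Theorem~\ref{thm:main} is complete.

\end{document}
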